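\documentclass[aps,prl,reprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\Og}{\Omega_{\mathrm{GW}}}
\newcommand{\HD}{\Gamma_{\mathrm{HD}}}
\newcommand{\Pm}{P_{\max}}
\newcommand{\rd}{\mathrm{d}}
\begin{document}

\title{Bounding the speed of scalar-induced gravitational waves with pulsar timing correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsar timing arrays have reported evidence for a nanohertz background that may consist of scalar-induced gravitational waves. Existing fits limit the wave speed to $c_g\gtrsim0.61$ for a lognormal curvature spectrum and to $c_g\gtrsim0.87$ for a power-law background, and they give no upper limit. In this letter, we show that the reported inter-pulsar correlation requires a speed much closer to that of light. Subluminal waves add to each pulsar an uncorrelated signal that grows with its distance. We bound the probability that any statistic detects a correlation in its presence, for arbitrary spectra and noise levels. Within the standard Fourier model of the background, the $0.1\%$ false-alarm probability published for the 10.3-year EPTA data set then implies $c_g>0.96$ at the $95\%$ confidence level. If the signal is induced by Gaussian curvature perturbations with $P_\zeta\le\Pm$, we also find $c_g^2\le1/3+3.5\times10^3\Pm^{4/3}$ for superluminal waves. Neither limit depends on the shape of the curvature spectrum.
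\end{abstract}

\maketitle

\textbf{Introduction.}
Ground-based detectors have made gravitational waves (GWs) a precise test of gravity. In particular, GW170817 fixed their speed near $100\,$Hz to about one part in $10^{15}$~\cite{GW170817}.

Pulsar timing arrays (PTAs) probe frequencies ten orders of magnitude lower. NANOGrav, the European PTA (EPTA), the Parkes PTA and the Chinese PTA have all found a stochastic signal~\cite{NG15,EPTA3,PPTA,CPTA}, with varying degrees of evidence for the Hellings--Downs (HD) correlation~\cite{HD}. One candidate source is scalar-induced gravitational waves (SIGWs), generated at second order by large curvature perturbations~\cite{Ananda,Baumann,Kohri}.

The GW speed $c_g$ can depend on frequency in modified gravity~\cite{deRham}, so it has to be tested separately in the PTA band. Chen, Li, Liu and Yi~\cite{Chen} fitted the SIGW spectrum of Ref.~\cite{LiGuo} to pulsar auto-correlations and obtained $c_g\gtrsim0.61$ for a lognormal curvature spectrum. Bernardo and Ng found a similar limit from the shape of the angular correlation~\cite{Bernardo}. The strongest PTA limit known to us is $c_g\gtrsim0.87$, obtained by Bi \emph{et al.} from the NANOGrav 15-year data with a power-law spectrum~\cite{Bi}. Future sensitivities are forecast in Ref.~\cite{Gree}. These analyses do not bound $c_g$ from above.

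A subluminal wave also has a much larger effect, because a radio pulse can stay in phase with it all the way from the pulsar. Baskaran \emph{et al.} identified this ``surfing'' as a test of $c_g$, provided that the amplitude of the background is known~\cite{Baskaran}. Cordes \emph{et al.} computed the resulting auto-correlation and pointed out that it overwhelms the cross-correlations once $1-c_g$ reaches a few percent~\cite{Cordes}; see also Refs.~\cite{Liang,Domenech}. They left the comparison with data to future work.

In this letter, we turn this effect into a confidence limit that needs neither the amplitude nor the spectrum. We derive a closed form and an envelope for the subluminal cross-correlation, and use them to bound the detection probability of every correlation statistic. The EPTA evidence then gives $c_g>0.96$. We also bound the SIGW energy density for all curvature spectra, which limits $c_g$ from above. All numbers follow by direct arithmetic from published quantities. We set the speed of light to one.

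\textbf{Scalar-induced gravitational waves.}
We adopt the model of Refs.~\cite{Chen,LiGuo}, in which the tensor modes obey
\begin{equation}
h_{\mathbf k}''+2\mathcal Hh_{\mathbf k}'+c_g^2k^2h_{\mathbf k}=4S_{\mathbf k}
\end{equation}
during radiation domination, with the usual quadratic scalar source. A mode has frequency $f=c_gk/2\pi$. For Gaussian curvature perturbations, the energy density is
\begin{equation}
\Og(k)=\int_0^\infty\!\rd v\int_{|1-v|}^{1+v}\!\rd u\,\mathcal T\,P_\zeta(uk)P_\zeta(vk).
\end{equation}
With $s=u+v$, $d=u-v$ and $y=(u^2+v^2-3c_g^2)/(2uv)$, the kernel of Ref.~\cite{Chen} can be written for $c_g\ge1$ as
\begin{equation}
\mathcal T=48\,\frac{(1-d^2)^2(s^2-1)^2}{(s^2-d^2)^4}\,\big|yQ_1(y+i0)\big|^2 ,
\end{equation}
where $Q_\ell$ is the Legendre function of the second kind.

Suppose that $P_\zeta\le\Pm$ at all wavenumbers, and let $D=3c_g^2-d^2$. Then $s^2-d^2=2D/(1-y)$, so at fixed $d$ we have $\rd s\le\sqrt{D/2}\,(1-y)^{-3/2}\rd y$. We also have $s^2-1\le s^2-d^2$, $D\ge3c_g^2-1$ and $\rd u\,\rd v=\rd s\,\rd d/2$. Integrating over $|d|\le1$ gives
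\begin{gather}
\Og\le\frac{16\sqrt2}{5}\,\frac{K\Pm^2}{(3c_g^2-1)^{3/2}},\\
K=\int_{-\infty}^1\rd y\,\sqrt{1-y}\,\big|yQ_1(y+i0)\big|^2 .
\end{gather}

To bound $K$, note that $yQ_1(y)=\frac12\int_{-1}^1x^2\rd x/(y-x)$. The Hilbert transform is an isometry, so $|yQ_1|^2$, which is even, integrates to $\pi^2/5$ over the real line. On $|y|\le3$, the even part of the weight $\Theta(1-y)\sqrt{1-y}$ is at most one. On $y<-3$, the series for $Q_1$ gives $|yQ_1|\le3/(8|y|)$, and this region contributes at most $3/16$. Hence $K\le\pi^2/5+3/16$, and
\begin{equation}\label{Omax}
\Og(k)\le\frac{10\,\Pm^2}{(3c_g^2-1)^{3/2}}\qquad(c_g\ge1).
\end{equation}
Today's value $\Omega_{\mathrm{GW},0}$ is at most $\Omega_{\mathrm r,0}\Og$, where $\Omega_{\mathrm r,0}h^2=4.2\times10^{-5}$.

\textbf{Pulsar timing response.}
Consider pulsars at positions $L_a\hat p_a$, and let $\mu=\cos\xi=\hat p_a\cdot\hat p_b$ and $x_a=\hat n\cdot\hat p_a$. An isotropic, unpolarized tensor background gives a cross-spectrum proportional to~\cite{Liang,Cordes}
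\begin{equation}\label{orf}
\Gamma_{ab}=\frac38c_g^2\langle\Lambda\,g_ag_b^*\rangle,\qquad
g_a=\frac{1-e^{-ikL_a(c_g+x_a)}}{c_g+x_a}.
\end{equation}
Here $\Lambda=2(\mu-x_ax_b)^2-(1-x_a^2)(1-x_b^2)$, and the brackets average over the propagation direction $\hat n$. In general relativity $\Gamma_{aa}=1$. We now take $c_g<1$ and define $\beta=1-c_g^2$ and $z=\sin^2(\xi/2)$.

The auto-correlation is~\cite{Cordes}
\begin{equation}\label{auto}
\frac{\Gamma_{aa}}{c_g^2}=\frac{3\pi^2\beta^2fL_a}{4c_g}+3c_g^2-2+3c_g\beta\,\mathrm{artanh}\,c_g+\epsilon .
\end{equation}
The first term describes surfing. For $c_g=0.61$, $L_a=1\,$kpc and $f=3\,$nHz it gives $\Gamma_{aa}>500$, whereas the fit of Ref.~\cite{Chen} uses the general-relativistic response.

The remainder $\epsilon$ is easily controlled. Put $X=c_g+x$ and
\begin{equation}
\varphi(X)=\frac{(1-x^2)^2\Theta(1-|x|)-\beta^2-4c_g\beta X}{X^2},
\end{equation}
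which is continuously differentiable. Then $\epsilon=-\frac38\int\varphi\cos(kL_aX)\,\rd X$. Since $\int|\varphi''|\,\rd X\le10+16/(1-c_g)$, two integrations by parts give $|\epsilon|<10^{-3}$ for $c_g\le0.96$ and $fL_a\ge90$.

Because $\mathrm{artanh}\,c_g\ge c_g$, the $L_a$-independent terms of Eq.~\eqref{auto} sum to at least $1-3\beta^2$. In the stated range, dropping the factor $1/c_g$ lowers the first term by more than $27\beta^2$, which exceeds $3\beta^2+|\epsilon|$. Therefore
\begin{equation}\label{autolow}
\Gamma_{aa}\ge c_g^2\Big(1+\frac{3\pi^2}{4}\beta^2fL_a\Big).
\end{equation}

For distinct pulsars we take the standard long-arm limit, $g_a\to(c_g+x_a-i0)^{-1}$. Combine $c_g+x_a-i0$ and $-(c_g+x_b+i0)$ with a Feynman parameter $(1+\tau)/2$, and use $\langle(\alpha+\hat n\cdot\mathbf m)^{-2}\rangle=1/(\alpha^2-\mathbf m^2)$. This gives
\begin{equation}
J\equiv\langle g_ag_b^*\rangle=\int_0^1\!\frac{\rd\tau}{z+(\beta-z)\tau^2}=\int_0^\infty\!\frac{\rd\phi}{t-\mu},
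\end{equation}
where $\tau=\tanh(\phi/2)$ and $t=c_g^2+\beta\cosh\phi$. Next, divide the polynomial $\Lambda$ by the two denominators. The remaining averages follow from $\langle x_ax_b\rangle=\mu/3$, $\mathrm{Re}\langle g_a\rangle=\mathrm{artanh}\,c_g$ and $\langle x_bg_a\rangle=\mu\langle x_ag_a\rangle$. We obtain the closed form
\begin{align}
\frac{8\Gamma_{ab}}{3c_g^2}={}&\big[2(\mu-c_g^2)^2-\beta^2\big]J+c_g^2+\Big(2c_g^2-\frac53\Big)\mu\nonumber\\
&+2c_g\big[(3-c_g^2)\mu-1-c_g^2\big]\mathrm{artanh}\,c_g .\label{closed}
\end{align}

A tensor background produces only multipoles $\ell\ge2$, so the terms affine in $\mu$ simply remove the monopole and dipole. Moreover, $2(\mu-c_g^2)^2-\beta^2$ equals $\beta^2\cosh2\phi$ at $\mu=t$. Replacing the former by the latter under the $\phi$ integral therefore changes the integrand only by an affine function of $\mu$. Heine's expansion of $1/(t-\mu)$ then yields
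\begin{gather}
\Gamma_{ab}=\frac38c_g^2\beta^2\int_0^\infty\rd\phi\,R\cosh2\phi,\\
R=\sum_{\ell\ge2}(2\ell+1)Q_\ell(t)P_\ell(\mu)=\frac1{t-\mu}-Q_0-3\mu Q_1 .\nonumber
\end{gather}
Write $\cosh2\phi=\sinh2\phi+e^{-2\phi}$ and note that $\beta^2\sinh2\phi\,\rd\phi=2(t-1+\beta)\rd t$. The integrals of $Q_\ell$ and $(t-1)Q_\ell$ over $t>1$ are $1/[\ell(\ell+1)]$ and $2(\ell-2)!/(\ell+2)!$, respectively. Summing the two standard Legendre series, we find
\begin{gather}
\frac{\Gamma_{ab}}{c_g^2}=\HD+\beta H+\frac38\beta^2\int_0^\infty\rd\phi\,e^{-2\phi}R,\label{split}\\
\HD=\frac12-\frac z4+\frac32z\ln z,\quad H=-\frac34\Big(\ln z+1+\frac32\mu\Big).\nonumber
\end{gather}
The HD curve is recovered as $\beta\to0$.

The last integral in Eq.~\eqref{split} equals $I-q_0-3\mu q_1$, where $I$ and $q_\ell$ are the integrals of $e^{-2\phi}/(t-\mu)$ and $e^{-2\phi}Q_\ell(t)$. They satisfy $I\ge0$ and $0\le q_1\le q_0$. From $t-\mu\ge2z+\beta\phi^2/2$ we get
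\begin{equation}
I\le\bar I\equiv\min\Big\{\frac1{4z},\frac{\pi}{2\sqrt{z\beta}}\Big\}.
\end{equation}
From $Q_0(t)\le\ln[1+2/(\sqrt\beta\,\phi)]$ and Jensen's inequality we get
\begin{equation}
4q_0\le m\equiv2\ln\big(1+4/\sqrt\beta\big)+2\gamma_{\mathrm E},
\end{equation}
where $\gamma_{\mathrm E}$ is Euler's constant. For $\mu\ge0$, the integral lies between $-m$ and $\bar I$. For $\mu<0$, its modulus is at most $1/2+m/2\le m$. Thus
\begin{equation}\label{env}
\frac{|\Gamma_{ab}|}{c_g^2}\le|\HD|+\beta|H|+\frac38\beta^2M,\quad M=\max\{\bar I,m\},
\end{equation}
and $M$ does not increase with $\beta$.

\textbf{Methodology and result.}
We use the EPTA data set DR2new, which contains 25 pulsars and spans $T=10.3\,$yr. The EPTA reports evidence for HD correlations in it, with a Bayes factor of 60 and a false-alarm probability of about $p=10^{-3}$~\cite{EPTA3}. A small array with a short span suits our purpose, because it has few pairs and large values of $fL_a$. We make three assumptions.

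(i) As in the EPTA likelihood, the background is a sum of Fourier modes at $f_n=n/T$, $n\ge1$, with independent complex Gaussian coefficients. Their covariance between pulsars is $S_n\Gamma_{ab}(f_n)$, with the long-arm limit taken for $a\ne b$. The powers $S_n\ge0$ and the number of modes are arbitrary.

(ii) All other noise is independent between pulsars and independent of the background. Its level, spectrum and distribution are arbitrary, as are the sampling and the timing-model fit.

(iii) The published $p$ applies to the decorrelated model, obtained by setting $\Gamma_{ab}=0$ for $a\ne b$ and changing nothing else. This is the null hypothesis that phase shifts and sky scrambles are designed to reproduce~\cite{Cornish,Taylor}.

It is known that the auto-power of a background limits the significance of its own detection~\cite{Siemens}. We make this statement independent of the statistic by using the $\chi^2$ inequality of Hammersley, Chapman and Robbins~\cite{HCR}. Define
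\begin{equation}
F_n=\sum_{a\ne b}\frac{|\Gamma_{ab}(f_n)|^2}{\Gamma_{aa}(f_n)\Gamma_{bb}(f_n)},
\end{equation}
which does not involve $S_n$.

Normalize each Fourier coefficient to unit variance, omitting modes with $S_n=0$. The covariance of mode $n$ is then $1+E_n$ in the correlated model and $1$ in the decorrelated one, with $\mathrm{tr}\,E_n^2=F_n$. Let $\mathcal L$ be the likelihood ratio of the two models for these coefficients, and let $\mathbb E_0$ denote the mean in the decorrelated model. If every $F_n<1$, a Gaussian integral for each eigenvalue $e_{nj}$ of $E_n$ gives
\begin{equation}\label{chi}
1+\chi^2\equiv\mathbb E_0\mathcal L^2=\prod_{n,j}\frac1{1-e_{nj}^2}\le\prod_n\frac1{1-F_n}.
\end{equation}

Now let $\psi\in[0,1]$ be the probability, given the Fourier coefficients, that the detection statistic reaches its observed value. By (ii), $\psi$ is the same function in both models. By (iii), $\mathbb E_0\psi^2\le\mathbb E_0\psi\le p$. The Cauchy--Schwarz inequality therefore bounds the probability of such a detection in the correlated model:
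\begin{equation}\label{power}
P_{\mathrm{det}}=\mathbb E_0\psi+\mathbb E_0[(\mathcal L-1)\psi]\le p+\sqrt{p\chi^2}.
\end{equation}

\begin{table}[t]
\caption{\label{psr}The EPTA pulsars, with equatorial coordinates in degrees~\cite{EPTA1}, adopted distances, and weights $w_a$ rounded upward. The distances are set below the central values from parallax and orbital-decay measurements~\cite{EPTA1,Ding,Liu}, or from the dispersion measure~\cite{YMW} for pulsars 4, 18 and 25.}
\begin{ruledtabular}
\begin{tabular}{rlrrcc}
$a$&Pulsar&RA&Dec&$L_a$/kpc&$w_a$\\ \hline
1&J0030$+$0451&7.61&4.86&0.30&0.188\\
2&J0613$-$0200&93.43&$-2.01$&0.90&0.072\\
3&J0751$+$1807&117.79&18.13&1.10&0.060\\
4&J0900$-$3144&135.18&$-31.74$&0.35&0.166\\
5&J1012$+$5307&153.14&53.12&0.70&0.091\\
6&J1022$+$1001&155.74&10.03&0.70&0.091\\
7&J1024$-$0719&156.16&$-7.32$&0.90&0.072\\
8&J1455$-$3330&223.95&$-33.51$&0.70&0.091\\
9&J1600$-$3053&240.22&$-30.90$&1.30&0.051\\
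10&J1640$+$2224&250.07&22.40&0.90&0.072\\
11&J1713$+$0747&258.46&7.79&1.10&0.060\\
12&J1730$-$2304&262.59&$-23.08$&0.45&0.134\\
13&J1738$+$0333&264.72&3.55&1.30&0.051\\
14&J1744$-$1134&266.12&$-11.58$&0.38&0.155\\
15&J1751$-$2857&267.89&$-28.96$&0.70&0.091\\
16&J1801$-$1417&270.46&$-14.29$&0.90&0.072\\
17&J1804$-$2717&271.09&$-27.29$&0.70&0.091\\
18&J1843$-$1113&280.92&$-11.23$&1.10&0.060\\
19&J1857$+$0943&284.40&9.72&1.10&0.060\\
20&J1909$-$3744&287.45&$-37.74$&1.10&0.060\\
21&J1910$+$1256&287.54&12.94&1.70&0.040\\
22&J1911$+$1347&287.98&13.79&1.70&0.040\\
23&J1918$-$0642&289.70&$-6.71$&1.10&0.060\\
24&J2124$-$3358&321.18&$-33.98$&0.38&0.155\\
25&J2322$+$2057&350.59&20.95&0.70&0.091\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table*}[t]
\caption{\label{pairs}The 300 pulsar pairs, grouped by separation. The entry $a{:}b,c$ denotes the pairs $(a,b)$ and $(a,c)$. In each row, $\gamma$ bounds $A+B$ and $W=\sum w_aw_b$, with $W$ and $\gamma^2W$ rounded upward. The last $W$ follows by subtraction from $\sum_{a<b}w_aw_b=2.2485$.}
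\begin{ruledtabular}
\begin{tabular}{lp{10.5cm}crr}
$\xi$&Pairs&$\gamma$&$10^3W$&$10^3\gamma^2W$\\ \hline
$\ge0.9^\circ$&21:22&2.60&1.6&10.9\\
$\ge3^\circ$&15:17&1.27&8.3&13.4\\
$\ge4^\circ$&14:16; 19:21,22&1.11&16.0&19.8\\
$\ge7^\circ$&11:13; 12:15,17; 18:23&0.81&31.1&20.5\\
$\ge10^\circ$&8:9; 12:14,16; 13:14; 14:18; 15:16; 16:17,18&0.66&69.7&30.4\\
$\ge16^\circ$&6:7; 10:11; 13:16; 14:15,17; 15:20; 17:18,20; 19:23&0.50&62.8&15.7\\
$\ge19^\circ$&1:25; 9:12,15; 10:13; 11:14; 12:18; 13:18,19,21; 14:23; 15:18; 16:23; 18:19; 21:23; 22:23&0.44&85.3&16.6\\
$\ge24.5^\circ$&9:17; 11:16,18,19,21,22; 12:13,20; 13:22,23; 14:19; 16:19,20; 17:23; 18:20--22; 20:24&0.34&82.1&9.5\\
$\ge28^\circ$&1:7; 2:3,10--19,21--23; 3:14--20,23,24; 4:7,21,22; 5:24; 6:24; 7:25; 9:14,16; 11:12; 12:23; 13:15,17; 14:20--22; 15:23; 16:21,22; 20:23&0.30&270.6&24.4\\
$34^\circ$--$148^\circ$&all others&0.20&1621.4&64.9\\ \hline
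Total&&&&226.1\\
\end{tabular}
\end{ruledtabular}
\end{table*}

It remains to bound $F_n$ for all $c_g\le0.96$ at once. Let $\beta_0=1-0.96^2=0.0784$ and $r=\beta/\beta_0\ge1$. Using $r\le(1+r^2)/2$ in Eq.~\eqref{env}, we have $|\Gamma_{ab}|\le c_g^2(A+Br^2)$, with
\begin{equation}
A=|\HD|+\frac{\beta_0}2|H|,\quad B=\frac{\beta_0}2|H|+\frac38\beta_0^2M\big|_{\beta_0}.
\end{equation}
The function $A+B$ decreases with $\xi$ up to $34^\circ$. It stays below $0.20$ between $34^\circ$ and $148^\circ$, and below $0.30$ at larger angles. This gives the constants $\gamma\ge A+B$ in Table~\ref{pairs}. In every row $B\le3\gamma/4$; the first row is the tightest, with $B=1.86$. Hence
\begin{equation}
|\Gamma_{ab}|\le c_g^2\gamma\,(1+3r^2)/4 .
\end{equation}

The distances in Table~\ref{psr} all satisfy $L_a/T>90$, so Eq.~\eqref{autolow} applies. It gives $\Gamma_{aa}(f_n)\ge c_g^2(1+n\nu_ar^2)$, where $\nu_a=14.4\,L_a/\mathrm{kpc}\ge4.3$. Since $n\nu_a\ge3$ and $r\ge1$,
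\begin{equation}
\Gamma_{aa}(f_n)\ge c_g^2(1+n\nu_a)(1+3r^2)/4 .
\end{equation}
The speed cancels between these two bounds, leaving
\begin{equation}
F_n\le2\sum_{a<b}\frac{\gamma_{ab}^2}{(1+n\nu_a)(1+n\nu_b)} .
\end{equation}

With weights $w_a\ge1/(1+\nu_a)$, the sum in Table~\ref{pairs} gives $F_1\le2\times0.2261<0.46$. For the higher modes, $(1+\nu_a)/(1+n\nu_a)\le5.3/(1+4.3n)$, and so
\begin{equation}
\sum_{n\ge2}F_n\le0.46\sum_{n\ge2}\Big(\frac{5.3}{1+4.3n}\Big)^2<0.41 .
\end{equation}
Equation~\eqref{chi} now gives $1+\chi^2<1/(0.54\times0.59)$, that is, $\chi^2<2.14$. For $p=10^{-3}$, Eq.~\eqref{power} yields $P_{\mathrm{det}}<0.048$.

Thus, under (i)--(iii), no background with $c_g\le0.96$ has a $5\%$ chance of producing evidence as strong as that observed, whatever its spectrum and whatever the pulsar noise. Our main result is
\begin{equation}\label{main}
c_g>0.96\qquad(95\%\ \text{confidence level}).
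\end{equation}

Finally, we turn to $c_g\ge1$ and assume that the signal consists of SIGWs. In the long-arm limit,
\begin{equation}
\Gamma_{aa}=\frac38\int_{-1}^1\rd x\,\frac{(1-x^2)^2}{(1+x/c_g)^2}.
\end{equation}
This is a series in $c_g^{-2}$ with positive coefficients that equals one at $c_g=1$, so $\Gamma_{aa}\le1$. The energy density inferred with the general-relativistic response, $\hat\Omega=\Gamma_{aa}\Omega_{\mathrm{GW},0}$, therefore cannot exceed $\Omega_{\mathrm{GW},0}$.

The EPTA finds a strain amplitude $\log_{10}A_{\mathrm{yr}}=-14.61^{+0.11}_{-0.12}$ for a spectral index of $13/3$~\cite{EPTA3}. The lower end of this interval corresponds to $\hat\Omega h^2=4.6\times10^{-10}$ at $f=1/T$, and to more at higher frequencies. We require only that the SIGWs reach $\hat\Omega h^2=4\times10^{-10}$ somewhere in the band. Equation~\eqref{Omax} then gives $(3c_g^2-1)^{3/2}\le1.05\times10^6\Pm^2$, so that
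\begin{equation}\label{upper}
c_g^2\le\frac13+3.5\times10^3\,\Pm^{4/3}.
\end{equation}
The perturbativity condition $\Pm\le1$ implies $c_g<60$. A ceiling $\Pm\le0.02$, of the order suggested by primordial black hole abundances~\cite{Sasaki}, implies $c_g<4.4$.

\textbf{Conclusion and discussion.}
The speed of nanohertz GWs is an independent test of gravity, far below the frequencies reached by ground-based detectors. In this letter, we have shown that the reported pulsar correlation requires $c_g>0.96$. This reduces the allowed deficit $1-c_g$ from $0.39$ in Ref.~\cite{Chen} and $0.13$ in Ref.~\cite{Bi} to $0.04$. Those two limits are Bayesian and assume a spectral model. Ours is frequentist and holds for every spectrum on the Fourier grid, whether or not the source is scalar-induced. It constrains the present-day phase velocity, and so also the low-frequency speed $c_0$ of the effective field theory model discussed in Ref.~\cite{Chen}, provided the transition to $c_g=1$ lies above the PTA band. For SIGWs, Eq.~\eqref{upper} closes the allowed interval from above.

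Equation~\eqref{main} is derived from a published significance, without a new fit to the timing data, and it inherits the status of that evidence. The full 24.7-year EPTA data set shows a weaker correlation than DR2new~\cite{EPTA3}. As a rough estimate, rescaling Table~\ref{pairs} indicates that a false-alarm probability ten times larger would still give a limit of about $0.92$. The distances are treated as fixed inputs, and larger values only strengthen the result.

Assumption (i) leaves out backgrounds whose post-fit residuals are dominated by frequencies well below $1/T$. It also drops finite-distance corrections to the cross-correlations. These were found to be negligible for $\xi\ge1.8^\circ$~\cite{Cordes}, which covers all but one of our pairs, and that pair supplies $5\%$ of the sum in Table~\ref{pairs}.

Our bound credits the array with noiseless pulsars and the best possible statistic. A likelihood analysis that includes the measured noise, with the response of Eqs.~\eqref{auto} and \eqref{closed}, should therefore be able to tighten it further.

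\end{document}
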